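\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A minimax Hedging algorithm for discounted and anytime regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a hedging algorithm for $N$ actions whose discounted regret is at all
times at most
\[
\sqrt{2\ln N}+\frac{\ln\ln N+O(1)}{\sqrt{2\ln N}}
\]
standard deviations of a discounted random walk. We prove that both terms are
optimal as the discount factor tends to zero, and also for undiscounted regret
with an unknown horizon. Without tuning, the algorithm attains the optimal
leading constant for all quantiles at once. We also settle the question of
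Freund and Hsu about the potential $\exp(x^2/2c)$. For small discount factors,
some algorithm keeps its average bounded independently of $N$ exactly when
$c>1/2$, and NormalHedge does so exactly when $c\ge2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the discounted hedging game of Freund and Hsu~\cite{FH08},
a version of the allocation problem of~\cite{FS97}. A \emph{hedger} plays
against \emph{Nature} with $N\ge2$ actions. Iteration $j=0,1,2,\ldots$ has
three steps:
\begin{enumerate}
\item The hedger announces a probability vector $(p_1^j,\ldots,p_N^j)$.
\item Nature reveals gains $g_1^j,\ldots,g_N^j\in[-1,1]$.
\item The hedger collects $g_A^j=\sum_ip_i^jg_i^j$.
\end{enumerate}
Fix a \emph{discount factor} $\alpha\in[0,1]$ and write $\beta=1-\alpha$. The
\emph{regret} to action $i$ and its natural scale are given by
\[
R_i^0=0,\quad R_i^{j+1}=\beta R_i^j+g_i^j-g_A^j,
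\qquad\qquad
\sigma_0=0,\quad \sigma_{j+1}^2=\beta^2\sigma_j^2+1 .
\]
For $\alpha>0$ the scale $\sigma_j$ increases to
$\sigma=1/\sqrt{\alpha(2-\alpha)}$. For $\alpha=0$ we have ordinary regret and
$\sigma_j=\sqrt j$. A bound that holds for every $j$ is then called an
\emph{anytime} bound.

Let $x_+=\max(x,0)$ and $\Phi_c(x)=\exp(x_+^2/2c)$. Freund and Hsu proved that
their algorithm NormalHedge keeps the \emph{average potential}
\[
\Psi_c=\frac1N\sum_{i=1}^N\Phi_c\bigl(\sqrt\alpha\,R_i^j\bigr)
\]
below $2.32$ when $c=4$ and $0<\alpha<1/(800\ln2.32N)$. Its regret is therefore
at most $\sqrt{8\ln(2.32N)/\alpha}$. They asked how small $c$ can be.

Our algorithm, \textbf{ShiftHedge}, is built from the function
\[
h(y)=\int_0^{y_+}(y-u)\,e^{u^2/2}\,du .
\]
It takes a number $a>0$ and a prior $\pi$ with positive entries, uniform unless
we say otherwise. In iteration $j$ it sets $s=1/\sigma_{j+1}$ and
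$u_i=s\beta R_i^j$, and plays
\begin{equation}\label{eq:alg}
p_i^j=a\pi_i\,\frac{h(u_i-z+s)-h(u_i-z-s)}{2s},
\end{equation}
where the \emph{shift} $z$ is chosen so that the weights sum to one. The sum is
monotone in $z$, so this is a one-dimensional search.

Our main result is that, for a suitable $a$ and for all $N$, $\alpha$, $i$ and
$j$,
\[
R_i^j\le\lambda_N\sigma_j,\qquad\text{where }h(\lambda_N)=N,
\]
and that no hedger can lower $\lambda_N$ by more than $O(1/\sqrt{\ln N})$ when
$\alpha=0$ or $\alpha\to0$. For small $\alpha$ and large $N$ this is a quarter
of the bound of Freund and Hsu. For $\alpha=0$, the best previous constant we
know of is $\sqrt{2\ln N}+O(\sqrt{\ln\ln N})$, due to Cai et al.~\cite{Cai26}.
We replace their growing second term by a vanishing one, and match it from
below. With $a=1$, ShiftHedge keeps $\Psi_c$ bounded for every $c>1/2$, with no
condition relating $\alpha$ to $N$. No algorithm does this for $c=1/2$.

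Section~\ref{sec:shift} explains the algorithm and states the upper and lower
bounds. Section~\ref{sec:related} discusses earlier work.
Section~\ref{sec:compare} compares ShiftHedge with NormalHedge and with hedgers
that know the horizon, and Section~\ref{sec:open} lists what remains open. The
appendices contain complete proofs.

\section{ShiftHedge}\label{sec:shift}

\subsection{Preliminaries}

The function $h$ is convex, non-decreasing and continuously differentiable,
with $h'(y)=\int_0^{y_+}e^{u^2/2}du$. As $y\to\infty$ we have
$h'(y)\sim e^{y^2/2}/y$ and $h(y)\sim e^{y^2/2}/y^2$. Hence
\begin{equation}\label{eq:lambda}
\lambda_N=\sqrt{2\ln N}+\frac{\ln\ln N+\ln2+o(1)}{\sqrt{2\ln N}} .
\end{equation}
Call $f:\R\to\R$ \emph{admissible} if it is convex, differentiable,
non-decreasing and bounded below, and $\lim_{y\to\infty}f'(y)>1$. Its
\emph{shifted potential} is
\[
F_f(x)=\min_{w\in\R}\Bigl\{w+\sum_i\pi_if(x_i-w)\Bigr\},\qquad x\in\R^N .
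\]
The minimum exists because the expression tends to infinity with $|w|$. A
\emph{centered sign} is a random variable $\xi=\eps-\E\eps$, where
$\eps\in\{-1,+1\}$ may be biased. The letter $Z$ denotes a standard normal
variable.

\subsection{An intuitive derivation}

The scaled regrets $x_i=R_i^j/\sigma_j$ are updated to $bx_i+s(g_i-g_A)$, where
$b^2+s^2=1$. The difference $g_i-g_A$ can be as large as $2$. A potential that
is a plain sum over the actions must be prepared for this, and so pays for four
times the variance of a random walk.

In the shifted potential, the common term $g_A$ is absorbed by $w$. What
remains behaves like a centered sign, whose variance is at most one. The
property $F_f\le0$ is then preserved as long as $\E f(by+s\xi)\le bf(y)$. For
small $s$ this asks for $f''-yf'+f\le0$, and $f=a(h-1)$ satisfies this with
equality for $y>0$. Moreover, this function is a mixture of exponentials, so
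Hoeffding's lemma gives the inequality for every $s$, with no discretization
error.

\subsection{The regret bound}

\begin{theorem}\label{thm:main}
Let $\alpha\in[0,1]$. For every sequence of gains and every $j\ge1$, ShiftHedge
satisfies the following.
\begin{enumerate}
\item[(a)] For any $a>0$ and any prior,
$\ \sum_i\pi_i\,h'\bigl(R_i^j/\sigma_j-a\bigr)\le1/a$.
\item[(b)] For $a=N/h'(\lambda_N)$ and the uniform prior,
$\ \max_iR_i^j\le\lambda_N\sigma_j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
With the weights~\eqref{eq:alg}, the effect of any gain vector on $F_f$ is at
most the average effect of a centered sign, applied with a fixed shift. For
$f=a(h-1)$ this gives $F_f(R^j/\sigma_j)\le0$ by induction. Each part follows
by replacing $h$ with a tangent line. See Appendix~\ref{app:main}.
\end{proof}

The \emph{$\epsilon$-quantile regret} is the $\lceil\epsilon N\rceil$-th
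largest of the numbers $R_i^j$.

\begin{corollary}\label{cor:main}
ShiftHedge has the following guarantees for all $N$, all gains and all $j$.
\begin{enumerate}
\item[(i)] If $a=1$ and $c>1/2$, then $\Psi_c\le C(c)$ for all
$\alpha\in(0,1]$, where $C(c)$ depends only on $c$. One can take $C(4)=1.64$.
\item[(ii)] If $a=1$, then for any prior and every distribution $q$ on the
actions,
\[
\sum_iq_iR_i^j\le\sigma_j\Bigl(2+\sqrt{2\,\mathrm{KL}(q\|\pi)+2\ln2}\Bigr).
\]
\item[(iii)] For all $\epsilon\in(0,1]$, the $\epsilon$-quantile regret is at
most $\sigma_j\bigl(a+(h')^{-1}(1/(a\epsilon))\bigr)$. As $\epsilon\to0$ this
is $\sigma_j\bigl(\sqrt{2\ln(1/\epsilon)}+a+o(1)\bigr)$.
\end{enumerate}
\end{corollary}

\subsection{The continuous time limit}

For $\alpha>0$, let $V(N,\alpha)$ be the infimum of the bounds on
$\sup_{i,j}R_i^j$ that a hedger can guarantee. For $\alpha=0$, let $\gamma_N$
be the infimum of the numbers $\gamma$ for which a hedger can guarantee
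$\max_iR_i^j\le\gamma\sqrt j$ for all $j$. Theorem~\ref{thm:main} gives
$V(N,\alpha)/\sigma\le\lambda_N$ and $\gamma_N\le\lambda_N$. A strategy for
Nature in continuous time gives the converse.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for every $N\ge2$, both $\gamma_N$
and $\liminf_{\alpha\to0}V(N,\alpha)/\sigma$ are at least
$\lambda_N-C/\sqrt{\ln N}$. Hence both are equal to
\[
\sqrt{2\ln N}+\frac{\ln\ln N+O(1)}{\sqrt{2\ln N}} .
\]
\end{theorem}

\begin{proof}[Proof sketch]
Nature needs Brownian motions $X_i$ and a bounded stopping time $\tau$ for
which $\E\max_iX_i(\tau)/\E\sqrt\tau$ is large. Among independent motions, one
typically comes close to $\ell\sqrt t$ during $[T,4T]$, where
$\ell^2\approx2\ln N+\ln\ln N$. This gives half of the second term.

For the other half, a common source of noise decides, each time $t$ quadruples,
whether the game goes on. It goes on with probability $1/2$, so all scales
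contribute equally to $\E\sqrt\tau$. Promising actions are slightly correlated
with this noise, and in effect bet that the game will go on. The eventual
leader has won about $\log_2\ell$ such bets, which raises its level by
$(\ln\ell)/\ell$. See Appendix~\ref{app:lower}.
\end{proof}

A guarantee $\Psi_{1/2}\le C$ implies $R_i^j\le\sigma\sqrt{2\ln(CN)}$. For
large $N$ and small $\alpha$ this contradicts Theorem~\ref{thm:lower}. So
\emph{the range $c>1/2$ in Corollary~\ref{cor:main}(i) is exact}. Similarly,
the additive constant $a$ in part (iii) may be any positive number, but it
cannot be removed.

\begin{proposition}\label{prop:quantile}
Let $b:(0,1)\to\R$. Suppose that for every $N$ and all small $\alpha>0$, some
hedger keeps the $\epsilon$-quantile regret at most $\sigma b(\epsilon)$ for
all $\epsilon$ and $j$. Then
$\liminf_{\epsilon\to0}\bigl(b(\epsilon)-\sqrt{2\ln(1/\epsilon)}\bigr)>0$.
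\end{proposition}

\subsection{Arbitrary discount factors}

The regret never exceeds $2/\alpha$, so the Gaussian scale is not the right one
when $\alpha\ln N$ is large. A different choice of $f$ gives the leading term
in every regime. Put $\psi(0)=0$ and, for $\eta>0$,
\[
\psi(\eta)=\ln\frac{\sinh\eta}{\eta}+\eta\coth\eta-1,\qquad
\Omega(\eta)=\sum_{k\ge0}\psi(\beta^k\eta),\qquad
\Lambda(N,\alpha)=\inf_{\eta>0}\frac{\ln N+\Omega(\eta)}{\eta}.
\]

\begin{theorem}\label{thm:all}
As $N\to\infty$, $V(N,\alpha)/\Lambda(N,\alpha)\to1$ uniformly over
$\alpha\in(0,1]$.
\end{theorem}

Proposition~\ref{prop:quantile} and Theorem~\ref{thm:all} are proved in
Appendix~\ref{app:other}.

\section{Related work}\label{sec:related}

All bounds in this section are scaled to gains in $[-1,1]$.

\subsection{Relation to other hedging algorithms}

Chaudhuri, Freund and Hsu~\cite{CFH09} developed an undiscounted NormalHedge
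and introduced quantile regret. Chernov and Vovk~\cite{CV10} obtained anytime
quantile bounds of order $\sqrt{j\ln(1/\epsilon)}$, and Chernov and
Zhdanov~\cite{CZ10} treated general discounting. The best earlier leading term
for quantile regret that we know of is $2\sqrt{2j\ln(1/\epsilon)}$, from
Harvey, Liaw and Portella~\cite{HLP24}; see also Zhang, Cutkosky and
Paschalidis~\cite{ZCP22}. Negrea et al.~\cite{Neg21} proved a lower bound with
leading term $\sqrt{2j\ln(1/\epsilon)}$. Corollary~\ref{cor:main} closes this
factor of two. The bounds of~\cite{KvE15,FHP26} adapt to the variance of the
gains, which ours do not.

The ingredients of ShiftHedge have precedents. The shifted potential is the
optimized certainty equivalent of Ben-Tal and Teboulle~\cite{BT07}. It is also
the dual form of following the leader with a separable regularizer, as
in~\cite{Neg21}. Finite-difference weights come from drifting
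games~\cite{Sch01,LS14}, and mixtures over learning rates appear
in~\cite{CV10,KvE15}. For $y\ge0$, $1-h(y)$ is the confluent hypergeometric
potential of~\cite{HLPR23,HLP24}. The step that combines them without loss is
Claim~\ref{cl:step}.

\subsection{Relation to anytime regret and martingale inequalities}

Harvey, Liaw, Perkins and Randhawa~\cite{HLPR23} proved
$\gamma_2\approx1.3069$. We follow them in deriving a lower bound from a
stopping time at a square-root boundary. For large $N$ the known bounds on
$\gamma_N$ long differed by a factor $\sqrt2$. Cai et al.~\cite{Cai26} removed
that factor by aggregating copies of Hedge tuned to a grid of horizons. They
note that no lower bound above $\sqrt{2\ln N}$ was known for large $N$.
Theorem~\ref{thm:lower} provides one.

The closest precursor of Theorem~\ref{thm:main}(b) is the inequality
$\E\|S_\tau\|_\infty\le(3+\sqrt{2\ln N})\,\E\sqrt\tau$ of Harvey, Liaw and
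Portella~\cite{HLP25}, for martingales started at zero with increments bounded
by one. To our knowledge their method, which uses the same special function,
already yields the constant $\lambda_N$ for the martingale problem, and we
claim no priority for it there. General links between martingale inequalities
and regret bounds are developed in~\cite{RS17}. Theorem~\ref{thm:main} gives an
explicit algorithm with a guarantee on every sequence. In the lower bound, we
estimate a crossing probability by the method of mixtures of Robbins and
Siegmund~\cite{RS70}.

\section{Comparison of ShiftHedge with NormalHedge and Hedge}
\label{sec:compare}

The two results of this section are proved in Appendix~\ref{app:compare}.

\subsection{The exact threshold for NormalHedge}

NormalHedge with parameter $c$ plays $p_i^j\propto\Phi_c'(\sqrt\alpha R_i^j)$,
and plays uniformly when all these weights vanish. Let $S_c(N,\alpha)$ be the
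supremum of its average potential $\Psi_c$ over all histories. Freund and Hsu
sketched an argument that $c$ can be lowered to $2$ as $\alpha\to0$, and left
open the range between $1$ and $2$.

\begin{theorem}\label{thm:normal}
If $c\ge2$, then $\limsup_{\alpha\to0}S_c(N,\alpha)\le2e^8+1$ for every $N$. If
$0<c<2$, then $\liminf_{\alpha\to0}S_c(N,\alpha)\to\infty$ as $N\to\infty$.
\end{theorem}

So a new algorithm is needed to go below $c=2$. The heuristic barrier $c>1$
of~\cite{FH08} does not apply to general algorithms. It takes the variance of a
discounted random walk to be $1/\alpha$, whereas that variance is
$\sigma^2\approx1/(2\alpha)$.

\subsection{The effect of knowing the horizon}

Section~4.1 of~\cite{FH08} states the bound $\sigma\sqrt{2\ln N}$ for
discounted Hedge. Its derivation uses weights that depend on the iteration $j$
at which regret is measured, so it applies to a hedger tuned to that one
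iteration. By Theorem~\ref{thm:lower}, no hedger achieves this bound at all
iterations when $N$ is large and $\alpha$ is small.

For $\alpha=0$, let $V_T(N)$ be the minimax regret after a known number $T$ of
iterations. Its leading term is classical~\cite{CB97}. We record the next term
for comparison.

\begin{proposition}\label{prop:fixed}
The upper and lower limits of $V_T(N)/\sqrt T$ as $T\to\infty$ are both
\[
\sqrt{2\ln N}-\frac{\frac12\ln\ln N+O(1)}{\sqrt{2\ln N}} .
\]
\end{proposition}

Thus not knowing the horizon raises the constant by
$(\frac32\ln\ln N+O(1))/\sqrt{2\ln N}$.

\section{Open problems}\label{sec:open}

We have not determined the $O(1)$ term in Theorem~\ref{thm:lower}.
By~\eqref{eq:lambda} it is at most $\ln2+o(1)$. The constant $\lambda_N$ is not
exact for every $N$, since $\lambda_2\approx1.72>\gamma_2$. We also do not know
whether $V(N,\alpha)/\sigma\to\gamma_N$ as $\alpha\to0$ for each fixed $N$.

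\appendix

\section{Proof of main theorem}\label{app:main}

\begin{claim}\label{cl:step}
Let $f$ be admissible, $u\in\R^N$ and $s>0$. There is a $z$ for which
\[
p_i=\pi_i\,\frac{f(u_i-z+s)-f(u_i-z-s)}{2s}
\]
is a probability vector. For any such $z$ there is a centered sign $\xi$ such
that, for all $g\in[-1,1]^N$ and $w\in\R$, with $g_A=\sum_ip_ig_i$,
\[
F_f\bigl(u+s(g-g_A\mathbf 1)\bigr)\le w+\sum_i\pi_i\,\E f(u_i-w+s\xi).
\]
\end{claim}

\begin{proof}
The $p_i$ are non-negative and continuous in $z$. Their sum tends to $0$ as
$z\to\infty$ and to $\lim f'>1$ as $z\to-\infty$, so $z$ exists. Consider the
convex function $U(v)=v+\sum_i\pi_if(u_i-v)$. The condition $\sum_ip_i=1$ says
that $U(z-s)=U(z+s)$. Call this value $U_0$.

Use the shift $z-sg_A$ in the definition of $F_f$, and bound $f$ by its chord:
\begin{align*}
F_f\bigl(u+s(g-g_A\mathbf 1)\bigr)
&\le z-sg_A+\sum_i\pi_if(u_i-z+sg_i)\\
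&\le z-sg_A+\sum_i\pi_i\frac{f(u_i-z+s)+f(u_i-z-s)}2+s\sum_ip_ig_i\;=\;U_0 .
\end{align*}
Since $U(z-s)=U(z+s)$, we have $U'(z-s)\le0\le U'(z+s)$. So there is a random
sign $\eps$ with $\E U'(z-s\eps)=0$. The convex function
$v\mapsto\E U(v-s\eps)$ is then minimized at $z$, where it equals $U_0$.
Evaluating it at $v=w+s\E\eps$ gives $U_0\le\E U(w-s\xi)$ with
$\xi=\eps-\E\eps$. This is the stated bound.
\end{proof}

\begin{claim}\label{cl:h}
If $b,s\ge0$, $b^2+s^2=1$ and $\xi$ is a centered sign, then
$\E h(by+s\xi)-1\le b\,(h(y)-1)$ for all $y\in\R$.
\end{claim}

\begin{proof}
Define
\[
H(y)=\frac1{\sqrt{2\pi}}\int_\R\frac{e^{-\eta^2/2}\cosh(\eta y)-1}{\eta^2}\,d\eta .
\]
Then $H''(y)=e^{y^2/2}$ and $H'(0)=0$, and integration by parts gives
$H(0)=-1$. Hence $H(y)=h(|y|)-1$. Hoeffding's lemma states that
$\E e^{t\xi}\le e^{t^2/2}$ for all real $t$. Therefore
\[
\E H(by+s\xi)\le\frac1{\sqrt{2\pi}}\int_\R
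\frac{e^{-b^2\eta^2/2}\cosh(b\eta y)-1}{\eta^2}\,d\eta=bH(y).
\]
Finally, $h(by+s\xi)-1\le H(by_++s\xi)$ because $h$ is non-decreasing, and
$H(y_+)=h(y)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=a(h-1)$, $x^0=0$, and $x^j=R^j/\sigma_j$ for $j\ge1$. In iteration $j$
put $s=1/\sigma_{j+1}$ and $b=\beta\sigma_j/\sigma_{j+1}$. Then $b^2+s^2=1$ and
$x^{j+1}=bx^j+s(g^j-g_A^j\mathbf 1)$. The weights~\eqref{eq:alg} are those of
Claim~\ref{cl:step} with $u=bx^j$. Apply that claim with $bw$ in place of $w$,
then apply Claim~\ref{cl:h} and minimize over $w$. The result is
$F_f(x^{j+1})\le bF_f(x^j)$. Since $b=0$ when $j=0$, we get $F_f(x^j)\le0$ for
all $j\ge1$. Thus, for $x=x^j$, there is a $w$ with
\begin{equation}\label{eq:inv}
w+a\sum_i\pi_ih(x_i-w)\le a .
\end{equation}

(a): Put $d=a-w\ge0$. By~\eqref{eq:inv} and convexity,
\[
d\ge a\sum_i\pi_ih(x_i-a+d)\ge ad\sum_i\pi_ih'(x_i-a).
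\]
If $d>0$, divide by $ad$. If $d=0$, then every $x_i\le a$ and the sum in (a) is
zero.

(b): The tangent at $\lambda_N$ gives $(a/N)h(y)\ge a+y-\lambda_N$. Keeping
only term $i$ in~\eqref{eq:inv}, we find $w+a+(x_i-w)-\lambda_N\le a$. That is,
$x_i\le\lambda_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i): For $0<\theta<1$, comparing derivatives on $x\ge1$ shows that
\[
e^{\theta x_+^2/2}\le e^{\theta/2}+K_\theta\,h'(x-1),\qquad
K_\theta=\sup_{y\ge0}\theta(1+y)e^{\theta(1+y)^2/2-y^2/2}<\infty .
\]
Since $\alpha\sigma_j^2\le1/(2-\alpha)$, Theorem~\ref{thm:main}(a) gives
$\Psi_c\le e^{\theta/2}+K_\theta$ whenever $1/(c(2-\alpha))\le\theta<1$. Let
$\alpha_0=1-1/(2c)$. For $\alpha\le\alpha_0$ take $\theta=1/(c+1/2)$. For
$\alpha>\alpha_0$, the bound $R_i^j\le2/\alpha$ gives
$\Psi_c\le e^{2/(c\alpha_0)}$. When $c=4$, the value $\theta=1/4$ works for all
$\alpha$. The supremum is then attained at $y=1$ and equals $1/2$, and
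$e^{1/8}+1/2<1.64$.

(ii): We have $e^{(x-2)_+^2/2}\le1+h'(x-1)$, so
$\sum_i\pi_ie^{(x_i-2)_+^2/2}\le2$. The variational formula for relative
entropy gives $\sum_iq_i(x_i-2)_+^2/2\le\mathrm{KL}(q\|\pi)+\ln2$. Now apply
Cauchy--Schwarz.

(iii): If $x$ is the $\lceil\epsilon N\rceil$-th largest scaled regret, then
$\epsilon h'(x-a)\le1/a$.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. By adjusting its constant we may assume that
$N$ is large. Here $C$ and $c_1$ denote positive absolute constants, which may
change from line to line.

\subsection{Reduction to Brownian motions}

Let $n=N-1$, and let $W,B_1,\ldots,B_n$ be independent standard Brownian
motions. Given progressively measurable processes $\rho_i(t)\in[0,1]$, define
for $t\ge1$
\[
X_0(t)=0,\qquad
X_i(t)=\int_1^t\rho_i\,dW+\int_1^t\sqrt{1-\rho_i^2}\,dB_i\quad(1\le i\le n).
\]

\begin{claim}\label{cl:transfer}
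Let $\gamma>0$. If a bounded stopping time $\tau\ge1$ satisfies
$\E[\max_{0\le i\le n}X_i(\tau)-\gamma\sqrt\tau]>0$, then $\gamma_N\ge\gamma$
and $\liminf_{\alpha\to0}V(N,\alpha)/\sigma\ge\gamma$.
\end{claim}

\begin{proof}
For $1=t_0<t_1<\cdots$ put $d_l=\sqrt{t_{l+1}-t_l}$, and consider the guarantee
\begin{equation}\label{eq:weighted}
\max_i\sum_{l<j}d_l(g_i^l-g_A^l)\le\gamma\sqrt{t_j}\quad\text{for all }j.
\end{equation}
For $t_j=\beta^{-2j}$ this is the discounted guarantee $R_i^j\le\gamma\sigma$.
For $t_j=1+j\delta$, with any $\delta>0$, it follows from the undiscounted
guarantee $R_i^j\le\gamma\sqrt j$. So it suffices to
refute~\eqref{eq:weighted} when the mesh of $(t_j)$ is small on a given bounded
interval.

Approximate the $\rho_i$ in $L^2$ by adapted $[0,1]$-valued step processes on a
grid $1=s_0<\cdots<s_q$, and round $\tau$ up to the grid. By the It\^o isometry
and Doob's inequality, the strict inequality in the hypothesis survives a good
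enough approximation. For $\rho\in[0,1]^n$, let $Z^\rho$ be a centered Gaussian
vector with unit variances and off-diagonal covariances $\rho_i\rho_{i'}$. Put
$\phi_k(x)=\max(0,x_1,\ldots,x_n)-\gamma\sqrt{s_k}$, and define
\[
v_q=\phi_q,\qquad
v_k(x)=\max\Bigl\{\phi_k(x),\
\sup_\rho\E\,v_{k+1}\bigl(x+\sqrt{s_{k+1}-s_k}\,Z^\rho\bigr)\Bigr\}.
\]
For the approximating process, $v_k(X(s_k))$ is a supermartingale that
dominates the payoff. Hence $v_0(0)>0$. Each $v_k$ is $1$-Lipschitz in the
maximum norm.

Nature imitates $Z^\rho$ in the iterations with $s_k\le t_l<s_{k+1}$. In each
of them it draws a fair sign $\eps$, and then conditionally independent signs
$g_1,\ldots,g_n$ with means $\rho_i\eps$. Action $0$ gets gain $0$. The vector
$(g_1,\ldots,g_n)$ is centered and has the covariance of $Z^\rho$. As the mesh
tends to zero, the sum $\sum_ld_lg^l$ over this block converges to
$\sqrt{s_{k+1}-s_k}\,Z^\rho$ by the Lindeberg theorem. The second moments are
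bounded and $[0,1]^n$ is compact, so the convergence holds in the
$1$-Wasserstein distance, uniformly in $\rho$.

By backward induction, the values of the same recursion with block sums in
place of Gaussians converge uniformly to the $v_k$. So for a small mesh, Nature
has a randomized strategy and a bounded stopping index $J$ with
$\E[\max_i\sum_{l<J}d_lg_i^l-\gamma\sqrt{t_J}]>0$. For any hedger,
$\E\sum_{l<J}d_lg_A^l=0$ by optional stopping. This
contradicts~\eqref{eq:weighted}.
\end{proof}

\subsection{Nature's strategy}

Define $\ell>1$ and $\lambda$ by
\[
e^{\ell^2/2}=n\ell,\qquad \lambda=\ell+\frac{\ln\ell}{\ell}.
\]
Then $\lambda^2=2\ln N+2\ln\ln N+O(1)$, so $\lambda=\lambda_N+O(1/\ell)$.

For $k\ge0$, \emph{stage $k$} is the interval $[4^k,4^{k+1})$. On it put
\[
v(t)=(4^{k+1}-t)^{-1/2},\qquad
u(t)=\int_{4^k}^tv^2=\ln\bigl(3\cdot4^kv(t)^2\bigr),\qquad
M_k(u(t))=\int_{4^k}^tv\,dW .
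\]
The clock $u$ runs from $0$ to $\infty$ during each stage, and the $M_k$ are
independent standard Brownian motions. Let
\[
\zeta_k=\inf\{u:M_k(u)-u/2=\ln2\},
\]
and say that stage $k$ \emph{succeeds} if $\zeta_k<\infty$. This has
probability $1/2$. By Girsanov's theorem, conditionally on success,
$M_k(u)-u/2$ up to time $\zeta_k$ is a Brownian motion with drift $+1/2$ run
until it hits $\ln2$. So, conditionally on success, $\zeta_k$ has an
exponential tail and $M_k^*=\max_{u\le\zeta_k}|M_k(u)|$ has all moments.

Let $K$ be the first stage that fails, and let $T=4^{K+1}$. Then $T$ is a
stopping time and $\Pr(K=k)=2^{-k-1}$. Put $y_{ik}=B_i(4^k)/2^k$. For $t$ in a
stage $k\le K$, set
\[
\rho_i(t)=
\begin{cases}
2^kv(t)/y_{ik}&\text{if }1\le y_{ik}\le\ell/8\text{ and }
u(t)<\min(\zeta_k,\ln y_{ik}),\\
0&\text{otherwise.}
\end{cases}
\]
For $t\ge T$ set $\rho_i(t)=0$. Whenever $\rho_i\ne0$ we have
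$\rho_i^2=e^u/(3y_{ik}^2)\le1/y_{ik}\le1$.

The $\rho_i$ have bounded variation, so all the integrals can be defined
pathwise. Given $W$, the pairs $(B_i,X_i)$ are independent and identically
distributed. We study one pair and drop the index $i$. Note that $X-B$ is
constant after time $T$.

Fix an integer $\kappa$ with $2^\kappa\ge\ell$. Let $Q_\eta$ be the law under
which $W$ is conditioned on $K=\kappa$ and $B(t)=\eta t+\tilde B(t)$, where
$\tilde B$ is a standard Brownian motion independent of $W$. The true
conditional law is $Q_0$.

\begin{claim}\label{cl:bet}
If $\ell/4\le\eta2^\kappa\le\ell/2$ and $1\le m\le\ell$, then
\[
Q_\eta\bigl(\eta\,(X(T)-B(T))<\ln\ell-m\bigr)\le Cm^{-10}.
\]
\end{claim}

\begin{proof}
Let $D_k$ be the increment of $\eta(X-B)$ over stage $k$, so that
\[
\eta\,(X(T)-B(T))=-\eta B(1)+\sum_{k\le\kappa}D_k .
\]
Write $y_k=e_k+Z_k$, where $e_k=\eta2^k$ and $Z_k=\tilde B(4^k)/2^k$ is standard
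normal. Norms are taken under $Q_\eta$. Since $\eta\le1/2$, we have
$\|\eta B(1)\|_{10}\le C$. Also $D_\kappa=0$ unless $y_\kappa\le\ell/8$, which
has probability at most $e^{-\ell^2/128}\le Cm^{-10}$. By Markov's inequality
it remains to prove
\begin{equation}\label{eq:sum}
\Bigl\|\sum_{k<\kappa}D_k-\ln\ell\Bigr\|_{10}\le C .
\end{equation}
We use two facts about the stages $k<\kappa$, all of which succeed:
\begin{enumerate}
\item[(A):] $\|D_k\|_{10}\le C\min(e_k,1)$.
\item[(B):] If $2\le e_k\le\ell/12$, then $\|D_k-\ln2\|_{10}\le Ce_k^{-c_1}$.
\end{enumerate}
The $e_k$ double from $e_0\le1/2$ to $e_\kappa\in[\ell/4,\ell/2]$. So (B)
applies to $\log_2\ell+O(1)$ stages, and its errors have a bounded sum. By (A),
the other stages contribute $O(1)$ in total. Thus the two facts
imply~\eqref{eq:sum}.

To prove them, note that $D_k=0$ outside the event
$A_k=\{1\le y_k\le\ell/8\}$. On $A_k$ put $r=e_k/y_k$,
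$\omega=\min(\zeta_k,\ln y_k)$ and $\chi=1-\sqrt{1-\rho^2}$. With all integrals
taken over stage $k$,
\[
\eta\int\rho\,dW=rM_k(\omega),\qquad
\eta^2\int\rho^2dt=r^2\omega,\qquad
D_k=rM_k(\omega)-\eta^2\!\int\chi\,dt-\eta\int\chi\,d\tilde B .
\]
We have $\rho^2/2\le\chi\le(\rho^2+\rho^4)/2\le\rho^2\le1/y_k$. Given $W$ and
the path of $B$ up to time $4^k$, the last term of $D_k$ is a centered Gaussian
with variance at most $r^2\omega/y_k$. Hence, for a standard normal $Z_k'$,
\begin{equation}\label{eq:Dk}
\bigl|D_k-\bigl(rM_k(\omega)-r^2\omega/2\bigr)\bigr|
\le r^2\zeta_k/y_k+r\sqrt{\zeta_k/y_k}\,|Z_k'| .
\end{equation}
Let $Y=1+|Z_k|+|Z_k'|+\zeta_k+M_k^*$. Each moment of $Y$ is bounded by an
absolute constant. On $A_k$ we have $r=1-Z_k/y_k$ and $y_k\ge1$, and so
\[
r\le\min(e_k,Y),\qquad 1/y_k=r/e_k\le Y/e_k,\qquad |r-1|\le Y^2/e_k .
\]

(A): These bounds and~\eqref{eq:Dk} give $|D_k|\le C\min(e_k,1)Y^3$.

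(B): Suppose that $|Z_k|\le e_k/2$ and $\zeta_k\le\ln(e_k/2)$. Then $A_k$ holds
and $\omega=\zeta_k$, so $M_k(\omega)-\omega/2=\ln2$. The bounds above give
$|D_k-\ln2|\le CY^4/\sqrt{e_k}$. The supposition fails with probability at most
$Ce_k^{-c_1}$. On that event use $|D_k-\ln2|\le CY^3$ and Cauchy--Schwarz.
\end{proof}

\subsection{The stopping time}

Let $m_*=\lfloor\ell^{1/5}\rfloor$ and $\nu_m=2-1/m$. For $1\le m\le m_*$ define
the \emph{window} $J_m=[\nu_m^2T,\nu_{m+1}^2T]\subset[T,4T]$. A \emph{hit} in
window $m$ is a time $t\in J_m$ with
$\max_iX_i(t)\ge(\lambda-3m/\ell)\sqrt t$.

\begin{claim}\label{cl:window}
If $2^\kappa\ge\ell$ and $m\le m_*$, then
$\Pr(\text{no hit in window }m\mid K=\kappa)\le Cm^{-10}$.
\end{claim}

\begin{proof}
Given $K=\kappa$, the window $J_m=[t',t'']$ is deterministic. Put
$\ell_m=\ell-m/\ell$. Let $\vartheta$ be the first $t\ge t'$ with
$B(t)=\ell_m\sqrt t$, and define
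\[
A=\bigl\{\vartheta\le t'',\
X(\vartheta)\ge(\lambda-3m/\ell)\sqrt\vartheta\bigr\},\qquad
I=\Bigl[\frac{\ell_m+\sqrt\ell}{\sqrt{t''}},\
\frac{\ell_m-\sqrt\ell}{\sqrt{t'}}\Bigr].
\]
We have $1/\nu_m-1/\nu_{m+1}\ge1/(8m^2)$ and $\ell/m^2\ge\ell^{3/5}$. So for
large $\ell$ the interval $I$ has length $|I|\ge c_1\ell/(m^2\sqrt T)$. Every
$\eta\in I$ satisfies the hypothesis of Claim~\ref{cl:bet}.

We first show that $A$ is likely under $Q_\eta$ for $\eta\in I$. With
probability at least $1-Ce^{-c_1\ell}$, we have $|\tilde B(t)|\le\sqrt{\ell t}$
throughout $[T,4T]$. In that case $B(t')\le\ell_m\sqrt{t'}$ and
$B(t'')\ge\ell_m\sqrt{t''}$. Hence $\vartheta\le t''$ and
$|\eta\sqrt\vartheta-\ell_m|\le\sqrt\ell$. If also
$\eta(X(T)-B(T))\ge\ln\ell-m$, then for large $\ell$
\[
\frac{X(\vartheta)}{\sqrt\vartheta}
\ge\ell_m+\frac{\ln\ell-m}{\eta\sqrt\vartheta}
\ge\lambda-\frac{2m}\ell-\frac{C(\ln\ell+m)}{\ell^{3/2}}
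\ge\lambda-\frac{3m}\ell .
\]
So $Q_\eta(A)\ge1-Cm^{-10}$. By Markov's inequality, the average
$q(W)=|I|^{-1}\int_IQ_\eta(A\mid W)\,d\eta$ is at least $1/2$, except with
probability $Cm^{-10}$ given $K=\kappa$.

Next we remove the drift. Given $W$, the event $A$ is determined by $B$ up to
the bounded stopping time $\min(\vartheta,t'')$. Girsanov's theorem gives
\[
|I|\,q(W)\le\E_{Q_0}\Bigl[\mathbf 1_A\int_\R
e^{\eta\ell_m\sqrt\vartheta-\eta^2\vartheta/2}\,d\eta\Bigm|W\Bigr]
\le\sqrt{2\pi/T}\;e^{\ell_m^2/2}\,Q_0(A\mid W).
\]
Since $e^{\ell_m^2/2}\le n\ell e^{1-m}$, it follows that
$Q_0(A\mid W)\ge c_1e^m/(m^2n)$ whenever $q(W)\ge1/2$. The $n$ actions are
independent given $W$. So the probability that $A$ occurs for none of them is
at most $Cm^{-10}+\exp(-c_1e^m/m^2)\le Cm^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau$ be the first hit in any window, or $4T$ if there is none. Put
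$\Delta=\lambda-\max_iX_i(\tau)/\sqrt\tau$. Since $X_0=0$, we always have
$\Delta\le\lambda$. A hit in window $m$ implies $\Delta\le3m/\ell$. So for
$2^\kappa\ge\ell$, Claim~\ref{cl:window} gives
\[
\E[\Delta_+\mid K=\kappa]\le\frac3\ell\Bigl(1+C\sum_{m\ge1}m^{-10}\Bigr)
+C\lambda m_*^{-10}\le\frac{C_0}\ell
\]
for an absolute constant $C_0$. Take $\gamma=\lambda-(2C_0+1)/\ell$. Because
$T\le\tau\le4T$, the payoff $P=\max_iX_i(\tau)-\gamma\sqrt\tau$ is at least
$\sqrt T\bigl((2C_0+1)/\ell-2\Delta_+\bigr)$. On $\{K=\kappa\}$ we have
$\sqrt T=1/\Pr(K=\kappa)$. Therefore
\[
\E[P;\,K=\kappa]\ge1/\ell\qquad\text{for every }
\kappa\ge k_0:=\lceil\log_2\ell\rceil .
\]
For $\kappa<k_0$, the bound $P\ge-2\gamma\sqrt T$ gives
$\E[P;\,K=\kappa]\ge-2\gamma$.

To obtain a bounded stopping time, fix $L>k_0$. Stop at $\tau$ if $K<L$, and at
time $4^L$ otherwise. The second case is recognized at time $4^L$, has
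probability $2^{-L}$, and has payoff at least $-\gamma2^L$. The expected payoff
is thus at least $(L-k_0)/\ell-(2k_0+1)\gamma$, which is positive for large
$L$. Claim~\ref{cl:transfer} completes the proof, since
$\gamma\ge\lambda_N-C/\sqrt{\ln N}$.
\end{proof}

\section{Proofs for quantiles and arbitrary discount factors}\label{app:other}

\begin{proof}[Proof of Proposition~\ref{prop:quantile}]
Let $N$ be even and $\epsilon<1/2$. Half of the actions share one sequence of
fair signs, and the others receive independent fair signs. Consider the
discounted total gains after $\lceil\alpha^{-2}\rceil$ iterations, divided by
$\sigma$. Let $G$ be the shared total, and let $G'$ be the
$\lceil\epsilon N\rceil$-th largest of the other totals. The hedger's total has
mean zero and is at least $\max\{G-b(1/2),\,G'-b(\epsilon)\}$.

Let $\alpha\to0$ and then $N\to\infty$. By the central limit theorem and the
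convergence of normal sample quantiles in $L^1$,
\[
0\ge\E\max\{Z-b(1/2),\,-d\},\qquad
\text{where } d=b(\epsilon)-z\text{ and }\Pr(Z>z)=2\epsilon .
\]
Thus $d\ge\E(Z-b(1/2)+d)_+\ge0$, and so $d\ge\E(Z-b(1/2))_+$. The last quantity
is positive and does not depend on $\epsilon$. Finally,
$z=\sqrt{2\ln(1/\epsilon)}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\xi=\eps-\mu$ is a centered sign, then
$\ln\E e^{\eta\xi}=\ln(\cosh\eta+\mu\sinh\eta)-\mu\eta$. For $\eta>0$ the
maximum over $\mu$ is $\psi(\eta)$, attained at $\mu(\eta)=1/\eta-\coth\eta$.
Put $\mu(0)=0$. It follows that $\psi$ is convex and increasing, with
$\ln\cosh\eta\le\psi(\eta)\le\eta^2/2$. In particular
$\Omega(\eta)\le\sigma^2\eta^2/2$ and $\Omega(1/\sigma)\ge1/3$. Considering
$\eta\le1/\sigma$ and $\eta\ge1/\sigma$ separately gives $\Lambda\ge\sigma/3$.

\emph{Upper bound.} Fix $\eta_0>0$, let $\delta=1/\ln N\le1/2$, and put
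\[
H_0(y)=\int_0^{\eta_0}\frac{e^{-\Omega(\eta)}\cosh(\eta y)-1}{\eta^2}\,d\eta
-\frac1{\eta_0},\qquad f(y)=\delta H_0(y_+).
\]
The function $f$ is admissible. Since
$\Omega(\eta)=\psi(\eta)+\Omega(\beta\eta)$, every centered sign satisfies
\[
\E H_0(\beta y+\xi)\le\beta\int_0^{\beta\eta_0}
\frac{e^{-\Omega(\eta)}\cosh(\eta y)-1}{\eta^2}\,d\eta-\frac1{\eta_0}
\le\beta H_0(y).
\]
The last step holds because the integrand is at least $-1/\eta^2$ on
$[\beta\eta_0,\eta_0]$; it is immediate if $\beta=0$. As in Claim~\ref{cl:h}, we
get $\E f(\beta y+\xi)\le\beta f(y)$.

Play the weights of Claim~\ref{cl:step} with $u=\beta R^j$ and $s=1$. Since
$F_f(0)\le f(0)<0$, induction gives $F_f(R^j)\le0$ for all $j$. As $f\ge f(0)$,
this implies
\[
R_i^j\le-f(0)+\sup_{y\ge0}\Bigl\{y-\frac{f(y)-f(0)}N\Bigr\}.
\]
The bound on $\Omega$ gives $-f(0)\le\delta(2\sigma+1/\eta_0)$. Let
$\eta_1=(1-\delta)\eta_0$. Keeping only the range $[\eta_1,\eta_0]$ of the
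integral gives
$f(y)-f(0)\ge\delta^2e^{-\Omega(\eta_0)}(e^{\eta_1y}/2-1)/\eta_0$. Maximizing
over $y$, we obtain
\[
V(N,\alpha)\le2\delta\sigma+
\frac{\ln N+\Omega(\eta_0)+2\ln(1/\delta)+3}{(1-\delta)\eta_0}.
\]
The infimum over $\eta_0$ is at most $(1+O(\ln\ln N/\ln N))\Lambda$.

\emph{Lower bound.} Tilt the centered sign with bias $\mu(\eta)$ by the density
$e^{\eta\xi-\psi(\eta)}$. Under the tilted law, $\eta\xi-\psi(\eta)$ has mean
\[
D(\eta)=\eta\coth\eta-\frac{\eta^2}{\sinh^2\eta}-\ln\frac{\sinh\eta}\eta
\]
and variance at most $\eta^4/\sinh^2\eta$. The function $D$ is positive, being
a relative entropy. It behaves like $\eta^2/2$ near zero and tends to infinity
with $\eta$. So the variance is at most $CD(\eta)$.

Choose $\eta$ with $\sum_kD(\beta^k\eta)=E:=\ln N-(\ln N)^{2/3}$. Choose $j$ so
that the terms $k\ge j$ contribute at most $1$ to this series and to
$\Omega(\eta)$. In iteration $j-1-k$, Nature gives one action the gain
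$\mu(\beta^k\eta)$, and gives the others independent signs with that mean. Let
$S_i$ be the discounted total gain of action $i$ after $j$ iterations, minus its
mean. The deterministic action has $S_i=0$. The hedger has the same expected
gain as every action, so $V(N,\alpha)\ge\E\max_iS_i$.

For a random action, $L=\eta S_i-\sum_{k<j}\psi(\beta^k\eta)$ is the log
density of the product of the tilted laws. Under that product, $L$ has mean in
$[E-1,E]$ and variance at most $CE$. Chebyshev's inequality and a change of
measure give
\[
\Pr\bigl(L\ge E-C\sqrt E\bigr)\ge\tfrac12e^{-E-C\sqrt E}.
\]
The right side times $N-1$ tends to infinity. Hence
\[
\E\max_iS_i\ge(1-o(1))\,\frac{\Omega(\eta)-1+E-C\sqrt E}{\eta}
\ge(1-o(1))\Lambda ,
\]
and none of the error terms depends on $\alpha$.
\end{proof}

\section{Proofs of the comparisons}\label{app:compare}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
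Write $\Phi=\Phi_c$, $\Psi=\Psi_c$, $x_i=\sqrt\alpha R_i^j$ and $r_i=g_i-g_A$.
One iteration adds $\sqrt\alpha\,r_i-\alpha x_i$ to $x_i$, and
$\sum_i\Phi'(x_i)r_i=0$. For $x\ne0$, $\Phi''(x)$ lies between the continuous
functions $x_+^2\Phi(x)/c^2$ and $(1/c+x_+^2/c^2)\Phi(x)$. Taylor's theorem
therefore shows that the change in $\Psi$ satisfies
\begin{equation}\label{eq:drift}
\frac{N\,\Delta\Psi}\alpha=\sum_i\Phi(x_i)\Bigl[\frac{(x_i)_+^2}c
\Bigl(\frac{r_i^2}{2c}-1\Bigr)+\theta_i\frac{r_i^2}{2c}\Bigr]+o(1)
\end{equation}
for some $\theta_i\in[0,1]$. For fixed $N$ and $B$, the error tends to zero with
$\alpha$, uniformly over the states with $\Psi\le B$. (Coordinates below $-1$
stay negative and contribute nothing.) In particular $\Delta\Psi=O(\alpha)$ on
these states.

\emph{The case $c\ge2$.} Put $w_i=1-r_i^2/4\in[0,1]$. The sum
in~\eqref{eq:drift} is at most $\sum_i\Phi(x_i)(1-w_i(x_i)_+^2/c)$. A variable
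in $[-1,1]$ has variance at most one, so $\sum_ip_iw_i\ge3/4$. Since
$p_i\propto(x_i)_+\Phi(x_i)$, Cauchy--Schwarz gives
\[
\sum_iw_i(x_i)_+^2\Phi(x_i)\ge\frac9{16}\,\bar x^2\sum_i\Phi(x_i),\qquad
\text{where }\bar x=\frac{\sum_i(x_i)_+\Phi(x_i)}{\sum_i\Phi(x_i)} .
\]
If $\Psi\ge2e^8$, the actions with $x_i\ge4\sqrt c$ carry at least half of
$\sum_i\Phi(x_i)$. Then $\bar x\ge2\sqrt c$, and $\Delta\Psi<0$ for small
$\alpha$. So $\Psi$ never exceeds $2e^8+1$.

\emph{The case $c<2$.} Choose $\delta\in(0,1/4)$ and $b\in(0,1)$ with
$2(1-2\delta)^2/c\ge1+2b$. Fix $B\ge2$, and let $N$ be large in terms of $B$,
$b$, $c$ and $\delta$. Suppose that $S_c(N,\alpha)\le B$ for arbitrarily small
$\alpha$. We derive a contradiction. The constants below may depend on
everything except $\alpha$.

Nature gives a gain $\eps=\pm1$ to action $1$ and $-\eps$ to all the others.
The state is then a pair $(x,y)$, consisting of the scaled regret to action $1$
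and the common scaled regret to the others. If $p$ is the weight of action $1$,
then $r_1=2\eps(1-p)$ and $r_i=-2\eps p$ for $i>1$. Define $x_*,y_*>0$ by
$\Phi(x_*)=NB$ and $\Phi(y_*)=2B$. Every reachable state has $x,y\le x_*$ and
$y\le y_*$. We need two facts:
\begin{enumerate}
\item[(A):] For some constants $c_0,L_0>0$, Nature can reach a state with
$\Psi\ge1+2c_0$ and $|x-y|\le L_0$.
\item[(B):] In a reachable state with $\Psi\ge1+c_0$ and
$\delta/2\le p\le2\delta$, either sign gives $\Delta\Psi\ge c_1\alpha$, for a
constant $c_1>0$.
\end{enumerate}

(A): Play fair signs for $\lceil1/\alpha\rceil$ iterations. Then $x$ and $y$
have mean zero and second moments at most $4$, and $x-y$ is asymptotically a
non-degenerate normal variable. So $\E\max(x,y)=\E|x-y|/2$ is bounded away from
zero. The event $|x-y|>L_0$ contributes $O(1/L_0)$ to this mean. Taking $L_0$
large proves (A).

(B): Here $x,y>0$ and $(N-1)y\Phi(y)\le(2/\delta)\,x\Phi(x)$. If
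$y>b\delta x/2$, this implies
$N-1\le4\Phi\bigl(2y_*/(b\delta)\bigr)/(b\delta^2)$, which is false for large
$N$. So $y\le b\delta x/2$, and the sum in~\eqref{eq:drift} is at least
\[
\frac{x\Phi(x)}c\Bigl(2bx-\frac{2y}\delta\Bigr)\ge\frac{bx^2}c .
\]
Finally, $x$ is bounded away from zero because $\Phi(x)\ge\Psi\ge1+c_0$.

Now let $L=\max(L_0,x_*+1)$. Let $S^*$ be the supremum of $\Psi$ over the
reachable pairs with $|x-y|\le L$, and start from such a pair with
$\Psi\ge S^*-\alpha$. On the compact set
$\{1+c_0\le\Psi\le B,\ |x-y|\le L\}$, the weight $p$ is a Lipschitz function of
the state. Nature plays two phases, both of which stay in this set when $\alpha$
is small.

First, if $p<\delta$ it plays $\eps=+1$ until $p\ge\delta$, and if $p>\delta$ it
plays $\eps=-1$ until $p\le\delta$. Each iteration moves $x-y$ by
$2\eps\sqrt\alpha+O(\alpha)$. While $\Psi>1$, the condition $p<\delta$ forces
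$y>0$ and hence $x-y<x_*$. Likewise $p>\delta$ forces $x-y>-x_*$. So this phase
lasts $O(\alpha^{-1/2})$ iterations and lowers $\Psi$ by at most
$O(\sqrt\alpha)$. It ends with $p=\delta+O(\sqrt\alpha)$.

Second, Nature alternates the two signs for $2\lceil\alpha^{-3/4}\rceil$
iterations. Since $p$ is Lipschitz, each pair of iterations moves the state by
$O(\alpha)$. Thus $p$ stays in $[\delta/2,2\delta]$, and in particular
$x,y\in(0,x_*]$. By (B), the final state has
$\Psi\ge S^*-O(\sqrt\alpha)+c_1\alpha^{1/4}>S^*$. This contradicts the
definition of $S^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $N\ge3$ and define $z$ by $\Pr(Z>z)=1/N$. The expression in the proposition
is $z+O(1/z)$. This is also the classical value of the expected maximum of $N$
independent standard normals, so independent fair signs give the lower bound.

For the upper bound, use the admissible functions
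$f_k(y)=N\,\E(y+\sqrt kZ)_+$, $k\ge1$. They satisfy $|f_k'''|\le N/k$. A
centered sign has variance at most one, so Taylor's theorem gives
\[
\E f_k(y+\xi)\le\E f_k(y+Z)+CN/k=f_{k+1}(y)+CN/k .
\]
In iteration $j$, play the weights of Claim~\ref{cl:step} with $f=f_{T-j}$,
$u=R^j$ and $s=1$. Since $f_1(y)\ge Ny_+$,
\[
\max_iR_i^T\le F_{f_1}(R^T)\le F_{f_{T+1}}(0)+O(N\ln T)
\le\sqrt{T+1}\,\bigl(z+N\,\E(Z-z)_+\bigr)+O(N\ln T).
\]
The bound $\E(Z-z)_+\le\Pr(Z>z)/z=1/(Nz)$ completes the proof.
\end{proof}

\end{document}
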